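\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\EQ}{\mathbb E^{\mathbb Q}}

\begin{document}

\title{A Short Convergence Proof for Particle Filters\\ with Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear filter is the conditional law of a hidden diffusion given noisy observations of it. Crisan and Li approximated it by a mixture of $n$ Gaussian measures and obtained an error of order $1/\sqrt n$, uniformly on bounded time intervals. We give a short proof of their theorem. The weighted centres of the mixture solve the Kushner--Stratonovich equation up to a small remainder, and Gronwall's lemma, applied directly to this normalised equation, bounds the error by the remainder. The proof covers every dimension and both of their resampling schemes. It needs fewer derivatives than the original, and it bounds the error in $L^2$ rather than $L^1$.
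\end{abstract}

\section{Introduction}

In stochastic filtering, a \emph{signal} $X$ is seen only through a noisy \emph{observation} process $Y$, and one seeks the conditional law $\pi_t$ of $X_t$ given the observations up to time $t$. Outside a few special models this law has to be computed numerically. A particle filter represents it by weighted points, which are resampled from time to time (see Chapter 9 in \cite{BC}). A Gaussian mixture filter uses instead a measure
$$
\pi_t^n=\sum_{j=1}^n\bar a_j(t)\,\Gamma_{v_j(t),\omega_j(t)},
$$
where $\Gamma_{v,\omega}$ is the normal law with mean $v$ and covariance $\omega$.

Mixtures of this kind appear in Alspach and Sorenson (\cite{AS}), and Monte Carlo versions in Chen and Liu (\cite{ChL}) and Kotecha and Djuri\'c (\cite{KD}). Crisan and Li (\cite{CL}) constructed a continuous time version and obtained its rate of convergence by adapting a method of Crisan and Obanubi (\cite{CO}). Their later central limit theorem (\cite{CL2}) takes this rate as an input, and we know of no proof of the rate by another method. In discrete time, smoothed and jittered particle filters were analysed by Le Gland and Oudjane (\cite{LO}) and by Crisan and M\'iguez (\cite{CM}). A general perturbation theory for that setting, in the total variation and Kolmogorov norms, is given by Del Moral and Gerber (\cite{DG}).

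\subsection{Contribution of the paper}

In the algorithm of \cite{CL}, the covariances are proportional to a parameter $\alpha\in[0,1]$. We give a new proof of the following result. It is Theorem 2.1 in \cite{CL}, with the choice of $\alpha$ made in Section 4 there.

\begin{known}[Crisan and Li]
Let $\alpha\propto1/\sqrt n$, $T>0$ and $m\geq6$. Then, with $C(T)$ not depending on $n$ or on $\varphi\in C_b^{m+2}(\R^d)$,
\begin{equation}\label{eq.CL}
\mathbb E\Big[\sup_{t\in[0,T]}|\pi_t^n(\varphi)-\pi_t(\varphi)|\Big]\leq\frac{C(T)}{\sqrt n}\|\varphi\|_{m+2,\infty}.
\end{equation}
The expectation may be taken under the original probability or under the reference probability that makes $Y$ a Brownian motion.
\end{known}

The proof in \cite{CL} passes to an unnormalised mixture and applies It\^o's formula to a fourth order expansion of each Gaussian component. The resulting terms contain up to six derivatives of the test function and are estimated in five lemmas. An abstract convergence theorem for signed measures, proved by an infinite iteration, combines the estimates. A negative moment bound for the total mass then leads back to $\pi^n$.

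Three observations remove most of this work.
\begin{enumerate}
\item The mixture is within $O(\alpha)$ of the weighted empirical measure $\eta$ of its centres, along every path. We pass to $\eta$ \emph{before} using It\^o's formula, so the random covariances are never differentiated.
\item The nonlinear terms of the normalised filtering equation are products of bounded factors, and so they are Lipschitz. We therefore need no unnormalised measures, no negative moments and no change of probability.
\item If the mean square error is first maximised over the unit ball of $C_b^2$, it satisfies a closed integral inequality. The ordinary Gronwall lemma then replaces the abstract theorem.
\end{enumerate}
No result of \cite{CL} or \cite{CO} is used. Besides It\^o calculus, we quote the Kushner--Stratonovich equation, the backward Kolmogorov equation, and the moments of the offspring numbers in the two resampling schemes.

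The individual devices have earlier sources. From \cite{CO,CL} we keep the use of the signal semigroup as a test function. From \cite{CL} we also keep the second pass that puts the supremum in time inside the expectation, and a variant of the splitting of the resampling error. Mean square estimates on the semigroup form of the normalised equation go back to Kunita's uniqueness proof (\cite{Ku}), and our Gronwall step is a perturbed version of that argument. Maximising the $L^2$ error over a ball of bounded test functions is customary in discrete time (see, for example, \cite{RvH}). The equation for normalised weights is classical (see \cite{ASP} for its mean field form), and the first observation rests on the usual bias estimate for kernel smoothing. Our contribution is to combine these into a direct proof of \eqref{eq.CL}.

Section 2 sets out the model and states the result in a stronger form. Section 3 recalls the algorithm. The proof is in Section 4, and Section 5 checks that the bound has the right order.

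\subsection{Notations}
\begin{itemize}
\item $\nu(g)$ -- the integral of $g$ against $\nu$, taken componentwise if $g$ is vector-valued.
\item $|\cdot|$, $\|\cdot\|_\infty$ -- the Euclidean norm of a vector or matrix, and the corresponding supremum norm.
\item $C_b^k$ -- the functions on $\R^d$ whose derivatives of order $0,\ldots,k$ are continuous and bounded, with norm $\|g\|_{k,\infty}=\sum_{|\gamma|\leq k}\|\partial^\gamma g\|_\infty$.
\item $C_b^{1,2}[0,t]$ -- the functions $u=u_s(x)$ on $[0,t]\times\R^d$ for which $u$, $\partial_su$, $\nabla u$ and $D^2u$ are continuous and bounded. We write $[u]=\sup_{s\leq t}\|u_s\|_{2,\infty}$.
\item $C$ -- a constant that may change from line to line. It depends only on $T$, the dimensions, the $C_b^2$ norms of the coefficients $f,\sigma,h$, and the fixed parameters $\delta,\beta$ of the algorithm. It does not depend on $n$, $\alpha$ or the test function.
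\end{itemize}

\section{The Filtering Problem and Key Result}

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, let
$$
dX_t=f(X_t)\,dt+\sigma(X_t)\,dV_t,\qquad dY_t=h(X_t)\,dt+dW_t,\qquad Y_0=0.
$$
Here $X$ takes values in $\R^d$, $V$ and $W$ are Brownian motions in $\R^p$ and $\R^q$, and $X_0,V,W$ are independent. We assume that the entries of $f$, $\sigma$ and $h$ belong to $C_b^2$. This is weaker than the assumption $f,\sigma\in C_b^6$, $h\in C_b^2$ of \cite{CL}. The generator of $X$ is
$$
Ag=f\cdot\nabla g+A_2g,\qquad A_2g=\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2g).
$$
Let $\pi_t$ be the c\`adl\`ag version of the conditional law of $X_t$ given $(Y_s)_{s\leq t}$ under $\mathbb P$. Fix $T>0$. The reference probability is
$$
d\tilde{\mathbb P}=\exp\Big(-\int_0^Th(X_s)\cdot dW_s-\frac12\int_0^T|h(X_s)|^2ds\Big)\,d\mathbb P.
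$$

We use two textbook facts.

\medskip\noindent\textbf{The Kushner--Stratonovich equation.} For a probability measure $\nu$, put
$$
G(\nu,g)=\nu(gh)-\nu(g)\nu(h),\qquad H(\nu,g)=-G(\nu,g)\cdot\nu(h).
$$
For $u\in C_b^{1,2}[0,t]$ write $Lu_s=\partial_su_s+Au_s$. Then, almost surely, for all $s\leq t$,
\begin{equation}\label{eq.KS}
\pi_s(u_s)=\pi_0(u_0)+\int_0^s\pi_r(Lu_r)\,dr+\int_0^sG(\pi_r,u_r)\cdot dY_r+\int_0^sH(\pi_r,u_r)\,dr.
\end{equation}
This is the filtering equation of \cite{FKK} for the semimartingale $u_s(X_s)$; see Theorem 8.1 in \cite{LS}. It also holds under the equivalent measure $\tilde{\mathbb P}$.

\medskip\noindent\textbf{The backward Kolmogorov equation.} Let $P_tg(x)=\mathbb E[g(X_t^x)]$, where $X^x$ is the signal started at $x$. For $g\in C_b^2$, the function $(t,x)\mapsto P_tg(x)$ belongs to $C_b^{1,2}[0,T]$, and
\begin{equation}\label{eq.Kol}
\partial_tP_tg=AP_tg,\qquad\|P_tg\|_{2,\infty}\leq C\|g\|_{2,\infty},\qquad t\leq T.
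\end{equation}
See Sections 5.5 and 5.6 in \cite{Fr}; no ellipticity is needed. The bound comes from differentiating twice under the expectation. Indeed, the first two derivatives of $X_t^x$ in $x$ solve linear equations, and their moments are bounded uniformly in $x$ and $t\leq T$ because $f,\sigma\in C_b^2$.

\medskip
We shall prove the following for the mixture $\pi^n$ defined in the next section.

\begin{theorem}\label{thm.main}
Let $\mathbb Q$ be $\mathbb P$ or $\tilde{\mathbb P}$, and let the corrections use either multinomial resampling or tree based branching. For all $n\geq1$, $\alpha\in[0,1]$ and $\varphi\in C_b^4$,
\begin{equation}\label{eq.main}
\EQ\Big[\sup_{t\in[0,T]}|\pi_t^n(\varphi)-\pi_t(\varphi)|^2\Big]^{1/2}\leq C\Big(\frac1{\sqrt n}+\alpha\Big)\|\varphi\|_{4,\infty}.
\end{equation}
\end{theorem}

For $\alpha=O(1/\sqrt n)$ this implies \eqref{eq.CL}, by the Cauchy--Schwarz inequality and $\|\varphi\|_{4,\infty}\leq\|\varphi\|_{m+2,\infty}$.

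\section{The Approximating System with Gaussian Mixtures}

We recall the algorithm of \cite{CL}, which is written out there for $d=1$. Fix a time step $\delta>0$ and a smoothing parameter $\beta>0$. The approximation is
$$
\pi_t^n=\sum_{j=1}^n\bar a_j(t)\,\Gamma_{v_j(t),\omega_j(t)},\qquad\bar a_j(t)=\frac{a_j(t)}{\sum_{k=1}^na_k(t)}.
$$

\textbf{Initialisation}: The centres $v_1(0),\ldots,v_n(0)$ are independent samples from $\pi_0$.

\textbf{Recursion}: For $t\in[i\delta,(i+1)\delta)$, $i\geq0$,
\begin{equation}\label{eq.system}
\left\{
\begin{aligned}
a_j(t)&=1+\int_{i\delta}^ta_j(s)h(v_j(s))\cdot dY_s,\\
v_j(t)&=v_j(i\delta)+\int_{i\delta}^tf(v_j(s))\,ds+\sqrt{1-\alpha}\int_{i\delta}^t\sigma(v_j(s))\,dV_s^{(j)},\\
\omega_j(t)&=\alpha\Big(\beta I+\int_{i\delta}^t\sigma\sigma^\top(v_j(s))\,ds\Big),
\end{aligned}
\right.
\end{equation}
where $V^{(1)},\ldots,V^{(n)}$ are independent Brownian motions. The weights $a_j$ are stochastic exponentials, so they are positive.

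\textbf{Correction}: At each time $\tau=i\delta$, $i\geq1$, draw points $\zeta_j\sim\Gamma_{v_j(\tau-),\omega_j(\tau-)}$, $j=1,\ldots,n$. Draw also a vector $o=(o_1,\ldots,o_n)$ of offspring numbers, using the weights $w_j=\bar a_j(\tau-)$. Given $\mathcal F_{\tau-}$, the variables $\zeta_1,\ldots,\zeta_n,o$ are independent. The new list of centres consists of $o_j$ copies of $\zeta_j$ for each $j$. The weights restart from $1$ and the covariances from $\alpha\beta I$.

\medskip
There are two choices for the law of $o$. In both, $\sum_jo_j=n$, the mean of $o_j$ is $nw_j$, and the covariances $c_{jk}=\operatorname{Cov}(o_j,o_k)$ satisfy
$$
c_{jk}\leq0\quad(j\neq k),\qquad\sum_jc_{jj}\leq n.
$$
For \emph{multinomial resampling}, $o$ is multinomial with parameters $(n,w)$, so $c_{jj}=nw_j(1-w_j)$ and $c_{jk}=-nw_jw_k$. For \emph{tree based branching}, $o_j$ takes only the values $\lfloor nw_j\rfloor$ and $\lfloor nw_j\rfloor+1$, so $c_{jj}\leq1/4$; the total, the means and the sign of $c_{jk}$ are given by Proposition 9.3 in \cite{BC}.

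Since $\sum_jo_j$ is constant, each row of $(c_{jk})$ sums to zero. Hence $\sum_{j,k}|c_{jk}|=2\sum_jc_{jj}\leq2n$, and for fixed $w$ and real numbers $z_1,\ldots,z_n$,
\begin{equation}\label{eq.offspring}
\mathbb E\Big[\Big(\frac1n\sum_j(o_j-nw_j)z_j\Big)^2\Big]\leq\frac2n\max_jz_j^2.
\end{equation}
This is the only estimate on the offspring numbers that we need.

The initial centres, the $V^{(j)}$ and the random numbers used for the corrections are independent of each other and of $(X_0,V,W)$. We take $(\mathcal F_t)$ to be the augmented filtration generated by all these inputs, each revealed at the time it is used. The density of $\tilde{\mathbb P}$ depends only on $(X,W)$, so the description above is valid under both choices of $\mathbb Q$. Under both we also have, on $[0,T]$,
\begin{equation}\label{eq.Y}
dY_t=b_t\,dt+dB_t,\qquad|b_t|\leq\|h\|_\infty,
\end{equation}
where $(B,V^{(1)},\ldots,V^{(n)})$ is an $(\mathcal F_t)$-Brownian motion. Indeed, $(b,B)=(h(X),W)$ under $\mathbb P$, and $(b,B)=(0,Y)$ under $\tilde{\mathbb P}$ by Girsanov's theorem.

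\section{Convergence Analysis}

Fix $\mathbb Q$, write $\|\cdot\|_{L^2}$ for the norm of $L^2(\mathbb Q)$, and put $\varepsilon=n^{-1/2}+\alpha$. By \eqref{eq.Y} and the Doob and Cauchy--Schwarz inequalities, bounded progressively measurable processes $\Phi,\Psi$ satisfy
\begin{equation}\label{eq.Doob}
\EQ\Big[\sup_{s\leq t}\Big|\int_0^s\Phi_r\cdot dY_r+\int_0^s\Psi_r\,dr\Big|^2\Big]\leq C\int_0^t\EQ\big[|\Phi_r|^2+|\Psi_r|^2\big]\,dr,\qquad t\leq T.
\end{equation}

\subsection{Evolution Equation for the Centres}

Define the probability measure $\eta_t$ by
$$
\eta_t(g)=\sum_{j=1}^n\bar a_j(t)\,g(v_j(t)).
$$
Between corrections, the total weight $S=\sum_ka_k$ satisfies $dS_t=S_t\,\eta_t(h)\cdot dY_t$. It\^o's formula for $a_j/S$ therefore gives
\begin{equation}\label{eq.weights}
d\bar a_j(t)=\bar a_j(t)\big(h(v_j(t))-\eta_t(h)\big)\cdot\big(dY_t-\eta_t(h)\,dt\big),\qquad\bar a_j(i\delta)=\frac1n.
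\end{equation}

\begin{lemma}\label{lem.basic}
For $t\leq T$ and $g\in C_b^2$,
\begin{align}
|\pi_t^n(g)-\eta_t(g)|&\leq C\alpha\|g\|_{2,\infty},\label{eq.bias}\\
\EQ\Big[\sum_j\bar a_j(t)^2\Big]&\leq\frac Cn.\label{eq.ess}
\end{align}
The same bounds hold with $t-$ in place of $t$.
\end{lemma}

\begin{proof}
In the Taylor expansion of $g$ at $v$, the linear term has mean zero under $\Gamma_{v,\omega}$. Thus $|\Gamma_{v,\omega}(g)-g(v)|\leq C\|g\|_{2,\infty}\operatorname{tr}\omega$. Since $\operatorname{tr}\omega_j(t)\leq\alpha(d\beta+\delta\|\sigma\|_\infty^2)$, averaging over $j$ gives \eqref{eq.bias}.

As $h$ is bounded, \eqref{eq.weights} and \eqref{eq.Doob} give, for $t\in[i\delta,(i+1)\delta)$,
$$
\EQ[\bar a_j(t)^2]\leq\frac2{n^2}+C\int_{i\delta}^t\EQ[\bar a_j(s)^2]\,ds.
$$
Gronwall's lemma yields $\EQ[\bar a_j(t)^2]\leq C/n^2$, and hence \eqref{eq.ess}. Both bounds pass to left limits by bounded convergence.
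\end{proof}

The next proposition says that $\eta$ solves \eqref{eq.KS} up to a remainder of order $\varepsilon$.

\begin{proposition}\label{prop.eta}
Let $t\leq T$ and $u\in C_b^{1,2}[0,t]$. For $s\leq t$,
\begin{equation}\label{eq.eta}
\eta_s(u_s)=\pi_0(u_0)+\int_0^s\eta_r(Lu_r)\,dr+\int_0^sG(\eta_r,u_r)\cdot dY_r+\int_0^sH(\eta_r,u_r)\,dr+R_s,
\end{equation}
where $\big\|\sup_{s\leq t}|R_s|\big\|_{L^2}\leq C\varepsilon[u]$.
\end{proposition}

\begin{proof}
Between corrections,
$$
d\big(u_s(v_j(s))\big)=(Lu_s-\alpha A_2u_s)(v_j(s))\,ds+\sqrt{1-\alpha}\,(\sigma^\top\nabla u_s)(v_j(s))\cdot dV_s^{(j)}.
$$
This process has zero covariation with $\bar a_j$, by \eqref{eq.Y}. Apply the product rule with \eqref{eq.weights}, sum over $j$, and note that
$$
\sum_j\bar a_j(s)\,u_s(v_j(s))\big(h(v_j(s))-\eta_s(h)\big)=G(\eta_s,u_s).
$$
Adding the jumps at the correction times, we obtain \eqref{eq.eta} with
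\begin{align*}
R_s={}&(\eta_0-\pi_0)(u_0)-\alpha\int_0^s\eta_r(A_2u_r)\,dr\\
&+\sqrt{1-\alpha}\sum_j\int_0^s\bar a_j(r)\,(\sigma^\top\nabla u_r)(v_j(r))\cdot dV_r^{(j)}+\sum_{1\leq i\leq s/\delta}(\eta_{i\delta}-\eta_{i\delta-})(u_{i\delta}).
\end{align*}

By linearity we may assume $[u]\leq1$. The first term is an average of $n$ independent centred variables of variance at most $1$, so its $L^2$ norm is at most $n^{-1/2}$. The second term is bounded by $C\alpha$. The third is a martingale, and since the $V^{(j)}$ are independent, its quadratic variation is at most $C\int_0^t\sum_j\bar a_j(r)^2dr$. By Doob's inequality and \eqref{eq.ess}, its supremum has $L^2$ norm at most $Cn^{-1/2}$.

The last term has at most $T/\delta$ summands, so it suffices to bound each of them. With $\tau=i\delta$, $g=u_\tau$ and $w_j=\bar a_j(\tau-)$,
$$
(\eta_\tau-\eta_{\tau-})(g)=\frac1n\sum_j(o_j-nw_j)g(\zeta_j)+\Big(\sum_jw_jg(\zeta_j)-\pi_{\tau-}^n(g)\Big)+(\pi_{\tau-}^n-\eta_{\tau-})(g).
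$$
The first part has second moment at most $2/n$, by \eqref{eq.offspring} applied conditionally on $\mathcal F_{\tau-}$ and $\zeta_1,\ldots,\zeta_n$. Given $\mathcal F_{\tau-}$, the second part is a sum of independent centred variables with total variance at most $\sum_jw_j^2$. Its second moment is thus at most $C/n$, by \eqref{eq.ess}. The third part is bounded by $C\alpha$, by \eqref{eq.bias}.
\end{proof}

\subsection{Convergence Result for Both Branching Algorithms}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\mu_t=\eta_t-\pi_t$ and
$$
e(t)=\sup\big\{\|\mu_s(g)\|_{L^2}:\ s\leq t,\ g\in C_b^2,\ \|g\|_{2,\infty}\leq1\big\}.
$$
The function $e$ is non-decreasing, hence measurable, and $e\leq2$.

For $g\in C_b^2$ we have the identities
\begin{align*}
G(\eta_r,g)-G(\pi_r,g)&=\mu_r(gh)-\mu_r(g)\,\eta_r(h)-\pi_r(g)\,\mu_r(h),\\
H(\eta_r,g)-H(\pi_r,g)&=-\big(G(\eta_r,g)-G(\pi_r,g)\big)\cdot\eta_r(h)-G(\pi_r,g)\cdot\mu_r(h).
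\end{align*}
Because $\eta_r$ and $\pi_r$ are probability measures, $|\eta_r(h)|\leq C$ and $|\pi_r(g)|+|G(\pi_r,g)|\leq C\|g\|_\infty$. Moreover, $\mu_r$ is applied only to the deterministic functions $g$, $h$ and $gh$, and the components of $gh$ have $C_b^2$ norm at most $C\|g\|_{2,\infty}$. Both differences therefore have $L^2$ norm at most $C\|g\|_{2,\infty}\,e(r)$.

Now subtract \eqref{eq.KS} from \eqref{eq.eta} and apply \eqref{eq.Doob}. For every $t\leq T$ and $u\in C_b^{1,2}[0,t]$, this gives
\begin{equation}\label{eq.key}
\EQ\Big[\sup_{s\leq t}\Big|\mu_s(u_s)-\int_0^s\mu_r(Lu_r)\,dr\Big|^2\Big]\leq C[u]^2\Big(\varepsilon^2+\int_0^te(r)^2dr\Big).
\end{equation}
We use this inequality twice.

First take $u_s=P_{t-s}g$ with $\|g\|_{2,\infty}\leq1$. By \eqref{eq.Kol}, $Lu=0$ and $[u]\leq C$. Since $u_t=g$,
$$
\|\mu_t(g)\|_{L^2}^2\leq C\Big(\varepsilon^2+\int_0^te(r)^2dr\Big).
$$
The right-hand side does not depend on $g$ and is non-decreasing in $t$, so it also bounds $e(t)^2$. By Gronwall's lemma,
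\begin{equation}\label{eq.e}
e(T)\leq C\varepsilon.
\end{equation}

Next take $t=T$ and $u_s=\varphi$ for all $s$. Then $Lu=A\varphi$, and $\|A\varphi\|_{2,\infty}\leq C\|\varphi\|_{4,\infty}$. By \eqref{eq.key}, \eqref{eq.e} and Minkowski's inequality,
$$
\Big\|\sup_{s\leq T}|\mu_s(\varphi)|\Big\|_{L^2}\leq C\varepsilon\|\varphi\|_{2,\infty}+\int_0^T\|\mu_r(A\varphi)\|_{L^2}\,dr\leq C\varepsilon\|\varphi\|_{4,\infty}.
$$
Finally, $\pi^n-\pi=(\pi^n-\eta)+\mu$, and the pathwise bound \eqref{eq.bias} gives \eqref{eq.main}.
\end{proof}

\section{An Example}

Both terms in \eqref{eq.main} are already present at time zero. Take $d=1$, $\pi_0=\Gamma_{0,1}$ and $\varphi=\cos$. Then $\pi_0^n(\varphi)=e^{-\alpha\beta/2}\,n^{-1}\sum_j\cos v_j(0)$. The variables $\cos v_j(0)$ are independent, with mean $e^{-1/2}$ and variance $(1-e^{-1})^2/2$. Hence
$$
\EQ\big[|\pi_0^n(\varphi)-\pi_0(\varphi)|^2\big]=\frac{e^{-\alpha\beta}(1-e^{-1})^2}{2n}+e^{-1}\big(1-e^{-\alpha\beta/2}\big)^2\geq c\Big(\frac1{\sqrt n}+\alpha\Big)^2
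$$
for all $n\geq1$ and $\alpha\in[0,1]$, where $c>0$ depends only on $\beta$. The order in Theorem \ref{thm.main} is therefore optimal, and the rate $1/\sqrt n$ requires $\alpha=O(1/\sqrt n)$. This agrees with the scaling found in \cite{CL2}.

\section{Conclusions}

The rate of Crisan and Li follows from two estimates: the weighted centres solve the normalised filtering equation up to an error of order $n^{-1/2}+\alpha$, and that equation is stable in mean square against $C_b^2$ test functions. The covariances enter only through the bound $\operatorname{tr}\omega_j\leq C\alpha$, and the branching rule only through \eqref{eq.offspring}. The proof therefore applies unchanged to other adapted covariances, and to other branching rules with $n$ offspring in total, that satisfy these two bounds. As in \cite{CL}, the horizon $T$ and the step $\delta$ are fixed, and the constant depends on them.

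\end{document}
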